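\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Necessity of subordination]{The necessity of subordination for stochastic
solutions of generalized time-fractional evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider evolution equations with a general memory kernel and with the generator
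of a L\'evy or Feller process in space. Bender and Butko showed that a stochastic
solution exists if a function $\Phi$ built from the kernel is completely monotone.
We determine the generators for which this sufficient condition is also necessary.
They are exactly those whose transition function violates a weak Harnack inequality
in the time variable. For convolution kernels and non-deterministic processes, the
result needs no sign condition. For general and for homogeneous kernels, it covers
all nonnegative kernels. It covers sign-changing ones under a positivity condition
on the solution which every subordinated solution satisfies.
\end{abstract}

\maketitle

\section{Introduction}

The equation $\partial_tu=Lu$ is solved by averaging the initial datum along a
Markov process with generator $L$. Models of anomalous diffusion replace the time
derivative by an operator with memory. Many of the resulting equations can still be
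solved by averaging along the same process, now run with an independent random
clock. This is the principle of \emph{subordination}. It holds for the
time-fractional heat equation \cite{BM} and, more generally, for Volterra equations
with completely positive kernels \cite[Chapter~4]{Pruss}.

Bender and Butko \cite{BB} studied the general equation
\begin{equation}\label{eq:main}
u(t,x)=u_0(x)+\int_0^t k(t,s)Lu(s,x)\,ds,\qquad t>0,
\end{equation}
where $L$ generates a L\'evy process $Y$ with characteristic exponent $\psi$. Let
$\Phi(\cdot,\lambda)$ solve the scalar equation in which $L$ is replaced by
$\lambda\in\mathbb C$ and $u_0$ by $1$. Their main result \cite[Theorem~2.1]{BB}
says that \eqref{eq:main} has a stochastic solution if and only if
$\Phi(t,-\psi(\cdot))$ is positive definite for all $t$. It also gives a sufficient
condition which involves the kernel alone:
\begin{equation}\tag{CM}
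\Phi(t,-\cdot)\ \text{is completely monotone on $(0,\infty)$ for every $t\ge0$.}
\end{equation}
Under (CM) a solution is provided by $Y_{A(t)}$, where $A(t)$ is independent of $Y$
and has Laplace transform $\Phi(t,-\cdot)$. Bender, Bormann and Butko \cite{BBB}
extended this sufficiency to arbitrary strongly continuous semigroups and derived
Feynman--Kac formulae from it.

Condition (CM) is not always necessary. The telegraph equation on the line violates
it and still preserves positivity, although positivity is lost when a strong drift
is added \cite{Sok,CS}. For power kernels and fractional Laplacians, the full range
of positivity was found by Kemppainen \cite{Kem}. On the other hand, two classical
results show that positivity for particular operators can force a mixture
representation. One is Schoenberg's theorem \cite{Sch}, which uses the Laplacians of
all dimensions. The other is the theorem of Sarmanov and Bratoeva \cite{SB} on
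positive multipliers of Hermite expansions, which concerns the Ornstein--Uhlenbeck
operator. This leads to two questions. For which operators $L$ does the existence of
a stochastic solution force (CM)? Does the answer change if only homogeneous kernels
or only convolution kernels are admitted?

We answer both questions in terms of a Harnack inequality (H) for the transition
function of $L$. If (H) fails, then (CM) is necessary. If (H) holds, then there is a
positive convolution kernel which violates (CM) and has a stochastic solution. For
homogeneous kernels the same alternative holds with the scale-invariant form of (H).
The results apply to arbitrary families of Feller generators. They are stated in
Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. In
Section~\ref{sec:examples} we decide (H) for several classes of generators. For
instance, the equation with the Ornstein--Uhlenbeck operator on the line and a
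convolution kernel has a stochastic solution if and only if (CM) holds.

\section{Stochastic solutions and a Harnack inequality in time}\label{sec:results}

\subsection{General time kernels}
We begin with the class of operators.

\begin{assumption}\label{ass:L}
$Q$ is a locally compact separable metric space, and $L$ generates a strongly
continuous semigroup of positive contractions
$T_a\varphi(x)=\int\varphi\,d\mu^x_a$ on $C_\infty(Q)$. Initial data are taken from a
fixed subspace $\DD\subset\Dom(L)$ whose set $\DD_+$ of nonnegative elements is dense
among the nonnegative functions in $C_\infty(Q)$. For a L\'evy generator, $\DD$ is
the Schwartz space.
\end{assumption}

The condition on the kernel is that of \cite{BB,BBB}.

\begin{assumption}\label{ass:k}
The real kernel $k$ is Borel measurable, and there are $\alpha^*\in[0,1)$ and $q>1$
such that $\sup_{0<t\le T}t^{\alpha^*-1/q}\|k(t,\cdot)\|_{L^q(0,t)}<\infty$ for all
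$T>0$.
\end{assumption}

Write $Kf(t)=\int_0^tk(t,s)f(s)\,ds$, and let $|K|$ be the operator with kernel
$|k|$. Let $q'=q/(q-1)$. The estimate in the proof of \cite[Corollary~3.1]{BB},
applied to $|k|$, gives
\begin{equation}\label{eq:kappa}
\kappa_n:=\sup_{t\le T}(|K|^n1)(t)\le C^n(n!)^{-1/q'},
\end{equation}
where $C$ depends on $k$ and $T$. Hence $\Phi(t,\lambda)=\sum_n\lambda^n(K^n1)(t)$ is
entire in $\lambda$ and satisfies $\Phi=1+\lambda K\Phi$.

By a solution of \eqref{eq:main} we mean a function $u$ with $u(t,\cdot)\in\Dom(L)$
which satisfies \eqref{eq:main} at every point. We require that $Lu$ is Borel
measurable and bounded on each set $[0,T]\times Q$, and that $Lu(t,x)\to Lu_0(x)$ as
$t\searrow0$. A \emph{stochastic solution} is a family of finite nonnegative measures
$\nu^x_t$ such that $u(t,x)=\int u_0\,d\nu^x_t$ is a solution for every $u_0\in\DD$.
We call it \emph{forward} if, in addition,
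\[
\int_0^tk(t,s)u(s,x)\,ds\ge0\qquad\text{for all } u_0\in\DD_+,\ t>0,\ x\in Q.
\]
If $k\ge0$, every stochastic solution is forward. Under (CM) the subordinated
solution is forward for every kernel, see Lemma~\ref{lem:sub}.

\begin{remark}
Let $L$ be a L\'evy generator. If a process $X$ provides a stochastic solution in the
sense of \cite{BB}, then $X_t$ has characteristic function $\Phi(t,-\psi(\cdot))$,
and the laws of $x+X_t$ form a stochastic solution in our sense. Conversely, all
solutions constructed below are translation invariant and have mass one. Our results
therefore hold with either definition.
\end{remark}

Let $\LL$ be a nonempty family of generators as in Assumption~\ref{ass:L}, possibly on
different state spaces. We say that $\LL$ \emph{satisfies} (H) if there are a nonempty
bounded open interval $I\subset(0,\infty)$ and constants $\gamma>1$, $C_H>0$ such
that, as measures,
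\begin{equation}\tag{H}
\int_I\mu^x_a\,da\le C_H\int_{(0,\infty)\setminus I}e^{-a^\gamma}\mu^x_a\,da
\qquad\text{for all } L\in\LL,\ x\in Q.
\end{equation}
Informally, no position of the process, however improbable, reveals that the elapsed
time lies in $I$.

\begin{theorem}\label{thm:general}
The following statements are equivalent.

\noindent (i) The family $\LL$ does not satisfy {\rm(H)}.

\noindent (ii) For every kernel satisfying Assumption~\ref{ass:k}, equation
\eqref{eq:main} has a forward stochastic solution for each $L\in\LL$ if and only if
{\rm(CM)} holds.

\noindent (iii) For every nonnegative kernel satisfying Assumption~\ref{ass:k},
equation \eqref{eq:main} has a stochastic solution for each $L\in\LL$ if and only if
{\rm(CM)} holds.
\end{theorem}

The main case is $\LL=\{L\}$. If this family violates (H), then a forward stochastic
solution for the single operator $L$ yields subordinated solutions for all Feller
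generators.

\begin{remark}
Let $L\ne0$ be a L\'evy generator. Suppose that $Y_{\tau(t)}$ provides a stochastic
solution, where each $\tau(t)$ is an integrable stopping time. Let $o_t$ be the
expected occupation measure of $Y$ up to $\tau(t)$. Dynkin's formula gives
$\Phi(t,-\psi(p))=1-\psi(p)\int e^{ip\cdot y}o_t(dy)$. Since $\psi\neq0$ on a dense
set, $\int_0^tk(t,s)\nu^0_s\,ds=o_t\ge0$. So the solution is forward. If $\{L\}$
violates (H), the times $\tau(t)$ can thus always be replaced by times independent
of $Y$.
\end{remark}

\subsection{Homogeneous kernels}
A kernel is called homogeneous if $k(t,ts)=t^{\beta-1}k(1,s)$ for some $\beta>0$. We
also require $k(1,\cdot)\in L^q(0,1)$ for some $q>1$. By \cite[Theorem~2.2]{BB},
Assumption~\ref{ass:k} then holds, and
\begin{equation}\label{eq:hom}
\Phi(t,\lambda)=\sum_{n\ge0}\hat c_n(\lambda t^\beta)^n,\qquad \hat c_0=1,\quad
\hat c_{n+1}=\hat c_n\int_0^1k(1,s)s^{\beta n}\,ds.
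\end{equation}

\begin{theorem}\label{thm:hom}
Let $L$ satisfy Assumption~\ref{ass:L}.

\noindent (i) If $\{cL:c>0\}$ violates {\rm(H)}, then for every homogeneous kernel,
\eqref{eq:main} has a forward stochastic solution if and only if {\rm(CM)} holds.

\noindent (ii) If $\{cL:c>0\}$ satisfies {\rm(H)}, then there is a positive
homogeneous kernel which violates {\rm(CM)} and for which \eqref{eq:main} has a
stochastic solution.
\end{theorem}

\subsection{Convolution kernels}
Now let $k(t,s)=\KK(t-s)$ with $\KK\in L^q_{\rm loc}[0,\infty)$ for some $q>1$. Then
Assumption~\ref{ass:k} holds with $\alpha^*=1/q$. We call $L$
\emph{non-deterministic} if $u_0(x)=0<Lu_0(x)$ for some $u_0\in\DD_+$ and $x\in Q$.
Every L\'evy generator other than a pure drift has this property: take
$u_0(y)=|y|^2e^{-|y|^2}$ and $x=0$. For such operators the forward condition can be
dropped.

\begin{theorem}\label{thm:conv}
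(i) Suppose that $\LL$ violates {\rm(H)} and contains a non-deterministic generator.
Then for every convolution kernel, of arbitrary sign, \eqref{eq:main} has a
stochastic solution for each $L\in\LL$ if and only if {\rm(CM)} holds.

\noindent (ii) Suppose that $\LL$ satisfies {\rm(H)}. Then there is a convolution
kernel, positive and continuous on $(0,\infty)$, which violates {\rm(CM)} and for
which \eqref{eq:main} has a stochastic solution for each $L\in\LL$.
\end{theorem}

\begin{remark}
Take $k\equiv-1$ and $L=\partial_x$ on $\R$. Then (H) and (CM) both fail, while
$X_t=-t$ provides a stochastic solution. So the word ``forward'' cannot be deleted
from Theorems~\ref{thm:general} and~\ref{thm:hom}, nor ``non-deterministic'' from
Theorem~\ref{thm:conv}. We do not know whether the forward condition is redundant
for sign-changing non-convolution kernels when $L$ is, say, a symmetric L\'evy
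generator.
\end{remark}

\section{Proofs for Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sub:general}
The first lemma is the subordination principle of \cite[Theorem~2.1]{BBB}, in the
form in which we need it.

\begin{lemma}\label{lem:sub}
Let $m_t$ be signed measures on $[0,\infty)$, measurable in $t$, with Laplace
transforms $\Phi(t,-\cdot)$. Suppose that $\int(1+a)\,|m_t|(da)$ is locally bounded
in $t\ge0$ and that $\int\min(a,1)\,|m_t|(da)\to0$ as $t\searrow0$. Then
$u(t)=\int T_au_0\,m_t(da)$ solves \eqref{eq:main} for every $u_0\in\Dom(L)$. Under
{\rm(CM)} this gives a forward stochastic solution.
\end{lemma}

\begin{proof}
The measures $m_t((a,\infty))\,da$ and $\int_0^tk(t,s)m_s(da)\,ds$ both have Laplace
transform $(1-\Phi(t,-\lambda))/\lambda$, so they are equal. Since $L$ is closed,
$Lu(s)=\int T_aLu_0\,m_s(da)$, and this tends to $Lu_0$ as $s\searrow0$. Moreover
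\[
u(t)-u_0=\int_0^\infty T_aLu_0\,m_t((a,\infty))\,da=\int_0^tk(t,s)Lu(s)\,ds .
\]
Under (CM), Bernstein's theorem provides probability measures $m_t$ with mean
$(K1)(t)=O(t^{1-\alpha^*})$. The hypotheses hold, and
$Ku(t)=\int T_au_0\,m_t((a,\infty))\,da\ge0$ for $u_0\ge0$.
\end{proof}

The converse rests on the following estimate. Its constant does not depend on the
size of $G$, and this allows us to use events of arbitrarily small probability. Fix
$\gamma_0\in(1,q)$ and put $V_B(b)=(b-B)_+^{\gamma_0}$. The operator $K$ always acts
on the variable $t$.

\begin{lemma}\label{lem:mass}
Let $g\ge0$ and $G\ge0$ be bounded Borel functions on $[0,\infty)$ and
$[0,\infty)\times[0,T]$. Suppose that $KG\ge0$, that $KG$ is Lipschitz in $b$, and
that $G\le g+\partial_bKG$. Then
\[
\int_0^BG(b,t)\,db\le C_T\int_0^\infty e^{-V_B(b)/2}g(b)\,db,\qquad B>0,\ t\le T,
\]
where $C_T$ depends only on $k$, $\gamma_0$ and $T$.
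\end{lemma}

\begin{proof}
Write $V=V_B$, $\eta_n=(V')^ne^{-V}$ and $J_n(t)=\int\eta_n(b)G(b,t)\,db$. Each
$\eta_n$ is absolutely continuous, and $-\eta_n'\le\eta_{n+1}$ because $V$ is convex.
Integrating by parts and using $0\le KG\le|K|G$, we get
\[
J_n\le\int\eta_ng-\eta_n(0)KG(0,\cdot)-\int\eta_n'\,KG\le\int\eta_ng+|K|J_{n+1}.
\]
Iteration gives
$J_0(t)\le\sum_{n<N}\kappa_n\int\eta_ng+\kappa_N\|G\|_\infty\int\eta_N$.
By \eqref{eq:kappa}, $\sum_n\kappa_n\lambda^n\le C\exp(C\lambda^{q'})$ for
$\lambda\ge0$. Since $q'(\gamma_0-1)<\gamma_0$, it follows that
$\sum_n\kappa_n\eta_n\le C_Te^{-V/2}$, with $C_T$ independent of $B$. In particular
$\kappa_N\int\eta_N\to0$. Let $N\to\infty$ and note that $\eta_0=1$ on $[0,B]$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $m$ and $\tilde m$ be finite nonnegative measures on $\R$, and let $c\in\R$. If
$\int e^{i\xi a}m(da)=c+i\xi\int e^{i\xi a}\tilde m(da)$ for all $\xi\in\R$, then $m$
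is carried by $[0,\infty)$.
\end{lemma}

\begin{proof}
In the sense of distributions, $\tilde m'=-m\le0$ on $(-\infty,0)$. There $\tilde m$
is a nonincreasing, nonnegative and integrable function, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The implication (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) follows
from Theorem~\ref{thm:conv}\,(ii), which is proved in Section~\ref{sub:construction}.
Assume (i), and suppose that stochastic solutions exist for all $L\in\LL$. By
Lemma~\ref{lem:sub}, it remains to prove (CM) when they are forward.

Let $R\in\mathbb N$ and $I_R=(2R,2R+1/R)$. For $\gamma\in(1,\gamma_0)$, the function
$e^{-V_{4R}(b)/2}$ is at most a constant times $e^{-b^\gamma}$. As (H) fails for
$I_R$, $\gamma$ and every constant, and as $\DD_+$ is dense, there are $L\in\LL$, $x$
and $u_0\in\DD_+$ such that $g_R(b)=T_bu_0(x)$ satisfies
\begin{equation}\label{eq:peak}
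\int_{I_R}g_R=1,\qquad\int_{(0,\infty)\setminus I_R}e^{-V_{4R}/2}g_R\le\frac1R .
\end{equation}
Let $u\ge0$ be the corresponding solution and put $G_R(b,t)=T_b[u(t,\cdot)](x)$. The
derivative $\partial_bG_R=T_b[Lu(t,\cdot)](x)$ is continuous in $b$ and bounded for
$t\le T$. Applying $T_b$ to \eqref{eq:main} gives
\begin{equation}\label{eq:transport}
G_R=g_R+\partial_bKG_R .
\end{equation}

Fix $\chi\in C_c^1(0,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[2,3]$. For $\xi\in\R$
let
\[
F_R(t,\xi)=\int e^{i\xi(2R-b)}\chi(b/R)G_R(b,t)\,db .
\]
Define $f_R(\xi)$ in the same way with $g_R$ in place of $G_R$, and $E_R(t,\xi)$ with
$R^{-1}\chi'$ in place of $\chi$. Then $F_R(t,\cdot)$ is positive definite, and
$f_R(\xi)\to1$ as $R\to\infty$ by \eqref{eq:peak}. Integrating \eqref{eq:transport}
by parts gives $F_R=f_R+i\xi KF_R-KE_R$. By \eqref{eq:kappa} we may iterate this
identity, and we obtain
\begin{equation}\label{eq:error}
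F_R-f_R\Phi(\cdot,i\xi)=-\sum_{n\ge0}(i\xi)^nK^{n+1}E_R,\qquad
|E_R(t,\xi)|\le\frac{\|\chi'\|_\infty}{R}\int_0^{4R}G_R(b,t)\,db .
\end{equation}

Now let the solutions be forward, so that $KG_R\ge0$. Lemma~\ref{lem:mass} and
\eqref{eq:peak} bound the last integral by $2C_T$. Hence
$F_R(\cdot,\xi)\to\Phi(\cdot,i\xi)$ and $KF_R(\cdot,\xi)\to K\Phi(\cdot,i\xi)$
uniformly on $[0,T]$. Both $F_R$ and $KF_R$ are positive definite in $\xi$, and their
limits are continuous in $\xi$. By Bochner's theorem, the limits are Fourier
transforms of finite nonnegative measures $m_t$ and $\tilde m_t$. Since
$\Phi=1+i\xi K\Phi$, Lemma~\ref{lem:support} shows that $m_t$ is carried by
$[0,\infty)$. The functions $\Phi(t,-\lambda)$ and $\int e^{-\lambda a}m_t(da)$ are
holomorphic in the right half-plane, continuous on its closure and equal on its
boundary. So they coincide, and (CM) holds.
\end{proof}

Both constructions below use two observations. First, if $\LL$ satisfies (H) with $I$
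and $\gamma$, then $c\LL$ satisfies (H) with $I/c$ and any exponent in $(1,\gamma)$.
Second, suppose that $\LL$ satisfies (H), that $m\in L^1(0,\infty)$, and that for some
$\delta>0$
\begin{equation}\label{eq:mask}
m(a)\ge\delta e^{-a^\gamma}\ \text{ for } a\notin I,\qquad
m(a)\ge-\delta/C_H\ \text{ for } a\in I.
\end{equation}
Then $\int\mu_a^x\,m(a)\,da$ is a nonnegative measure for all $L\in\LL$ and all $x$.

\subsection{Proof of Theorem~\ref{thm:hom}}
(i) If $u$ is a solution for $L$, then $u(c^{1/\beta}t,x)$ is a solution for $cL$, and
the forward property is preserved. So Theorem~\ref{thm:general} applies to
$\{cL:c>0\}$.

(ii) The family is invariant under scaling, so we may assume that
$4^{-1/\gamma}\in I$. Put $\beta=1/\gamma\in(0,1)$. For $\eps\in(0,\frac14)$ let
$p=\frac14-\eps$ and
\[
m(a)=Z^{-1}\Big(\big(a^\gamma-\tfrac14-\eps\big)^2-\eps\Big)e^{-a^\gamma},\qquad
Z=\beta\,\Gamma(\beta)(\beta+p)^2 .
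\]
This function takes negative values, and it satisfies \eqref{eq:mask} if $\eps$ is
small. We have $(x-\frac14-\eps)^2-\eps=x^2+(2p-1)x+p^2$. With $y=\beta(n+1)$, this
gives
\[
\hat c_n:=\frac1{n!}\int_0^\infty a^nm(a)\,da=\frac{\beta\,\Gamma(y)(y+p)^2}{Z\,n!},
\qquad
\frac{\hat c_{n+1}}{\hat c_n}
=\frac{\beta\,\Gamma(y+\beta)}{\Gamma(y+1)}\Big(1+\frac\beta{y+p}\Big)^2,
\]
and $\hat c_0=1$. On $(0,1]$ consider
\[
k_0(s)=\frac{\beta s^{2\beta-1}(1-s)^{-\beta}}{\Gamma(1-\beta)},\qquad
\varpi(ds)=\delta_1(ds)+\beta s^{\beta+p-1}\,ds .
\]
The integrals of $s^{\beta n}$ against $k_0(s)\,ds$ and $\varpi$ are
$\beta\Gamma(y+\beta)/\Gamma(y+1)$ and $1+\beta/(y+p)$. Let $k(1,s)\,ds$ be the
multiplicative convolution of $k_0(s)\,ds$, $\varpi$ and $\varpi$. Then
$k(1,\cdot)>0$. By Minkowski's inequality,
$\|k(1,\cdot)\|_q\le\|k_0\|_q(\int s^{1/q-1}\varpi(ds))^2$, which is finite for $q$
close to $1$. Extend $k$ by $k(t,ts)=t^{\beta-1}k(1,s)$. By \eqref{eq:hom},
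\[
\Phi(t,-\lambda)=\int_0^\infty e^{-\lambda t^\beta a}m(a)\,da ,
\]
so (CM) fails by the uniqueness of Laplace transforms. Condition \eqref{eq:mask},
applied to $t^\beta L$, shows that $\nu^x_t=\int\mu^x_{t^\beta a}\,m(a)\,da$ is
nonnegative. It is a stochastic solution by Lemma~\ref{lem:sub}. \qed

\subsection{Proof of Theorem~\ref{thm:conv}\,(i)}
Suppose that stochastic solutions exist for all $L\in\LL$. We have to prove (CM). We
may assume that $\KK$ is not a.e.\ zero. Fix $T>0$. We first construct a continuous
function $j$, positive on $(0,\infty)$, such that $j*\KK\ge0$ on $[0,T]$.

Choose $L\in\LL$, $x$ and $u_0\in\DD_+$ with $u_0(x)=0<Lu_0(x)$, and let $u\ge0$ be
the solution. Choose $\eps>0$ with $Lu(t,x)>0$ for $t<\eps$. Let
$j_0=Lu(\cdot,x)1_{(0,\eps)}$ and $t_0=\inf\operatorname{supp}\KK$. On $[0,t_0+\eps]$
the continuous function $j_0*\KK$ equals $u(\cdot,x)$, so it is nonnegative there. By
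Titchmarsh's convolution theorem, it does not vanish identically on
$[0,t_0+\eps/2]$. For large $\omega$ we therefore have
\[
\int_0^te^{-\omega s}(j_0*\KK)(s)\,ds\ge0\qquad\text{for all } t\le T .
\]
Indeed, $[0,t_0+\eps/2]$ contributes at least $ce^{-\omega(t_0+\eps/2)}$ with $c>0$,
while $[t_0+\eps,T]$ contributes $O(e^{-\omega(t_0+\eps)})$. Hence
$j=e^{\omega\,\cdot}*j_0$ has the required properties.

Take $g_R$, $G_R$, $F_R$ and $E_R$ from Section~\ref{sub:general}. Formulae
\eqref{eq:peak}--\eqref{eq:error} did not use the forward property. The function
$\bar G=j*G_R\ge0$ satisfies $K\bar G=(j*\KK)*G_R\ge0$ and
$\bar G\le\|j\|_{L^1(0,T)}\,g_R+\partial_bK\bar G$. By Lemma~\ref{lem:mass},
\[
\sup_R\int_0^Tj(T-s)\int_0^{4R}G_R(b,s)\,db\,ds<\infty .
\]
So $E_R(\cdot,\xi)\to0$ in $L^1(0,T')$ for each $T'<T$. By Young's inequality, $K^n$
has norm at most $\kappa_n$ on this space. Thus \eqref{eq:error} gives
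$F_R(\cdot,\xi)\to\Phi(\cdot,i\xi)$ in $L^1(0,T')$. The function
$\Phi=1+i\xi\,\KK*\Phi$ is continuous in $t$. Hence $\Phi(t,i\,\cdot)$ is positive
definite for every $t<T$. It is the Fourier transform of a probability measure $m_t$,
and $m_t$ is weakly continuous in $t$.

For $t<T$, apply Lemma~\ref{lem:support} to $\int_0^tj(t-s)m_s\,ds$ and
$\int_0^t(j*\KK)(t-s)m_s\,ds$. We find that $m_s((-\infty,0))=0$ for a.e.\ $s<T$, and
then for all $s<T$ by weak continuity. As $T$ is arbitrary, (CM) follows as in
Section~\ref{sub:general}. \qed

\subsection{Proof of Theorem~\ref{thm:conv}\,(ii)}\label{sub:construction}
We perturb the L\'evy measure of a tempered stable subordinator far away from the
origin. The perturbation makes the density of the inverse subordinator slightly
negative, and only inside $I$.

Fix $\beta\in(0,1)$ with $1/(1-\beta)<\gamma$. Functions of $t$ are extended by zero
to $t<0$, and a hat denotes the Laplace transform. Let $s_a$ be the stable density
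with $\hat s_a(z)=e^{-az^\beta}$, and put $\dot s_a=a\,\partial_as_a$ and
$\ell(t)=\beta t^{-1-\beta}/\Gamma(1-\beta)$. We use the following standard facts
\cite{MLP,Zol}. The Mainardi--Wright function $M=M_\beta$ is entire and positive on
$[0,\infty)$, with $M(0)=1/\Gamma(1-\beta)$ and $\log M(x)\sim-cx^{1/(1-\beta)}$ as
$x\to\infty$, where $c>0$. Moreover
\begin{gather}
s_a(t)=a\,\ell(t)\frac{M(at^{-\beta})}{M(0)},\qquad
\int_0^ts_a=\int_{at^{-\beta}}^\infty M,\label{eq:S1}\\
s_a(t)+|\dot s_a(t)|\le Ca\,(a^{1/\beta}+t)^{-1-\beta}.\label{eq:S2}
\end{gather}
The functions $s_a$ and $\dot s_a$ are dilations of $s_1$ and $\dot s_1$ by the factor
$a^{1/\beta}$, with integrals $1$ and $0$.

\smallskip\noindent\emph{Step 1: the shape of the perturbation.}
Let $w_a=s_a+\dot s_a/(1+a)$. For $r\in C^1(\R)$ supported in $[0,1]$, put
\[
W_r(a,\tau)=(r*w_a)(\tau)\quad(a>0),\qquad W_r(0,\tau)=r(\tau).
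\]
By the facts above, $W_r$ is continuous on $[0,\infty)\times\R$, vanishes at infinity,
and satisfies $|W_r|\le C\|r\|_\infty$. We claim that there is $r\ge0$ such that
$\min W_r=-1$ and all minimizers have the same first coordinate $a^*>0$.

Fix $r_0\in C^\infty(\R)$ which is positive on $(0,1)$ and zero elsewhere. The function
$P(v)=\sup(-W_{r_0v})$ is convex and continuous on the separable Banach space
$C^1[0,1]$. By Mazur's theorem \cite[Theorem~1.20]{Phelps}, such a function is
G\^ateaux differentiable on a dense set. Choose a point of differentiability $v>0$ and
let $r=r_0v$. For $\tau>0$ we have
\[
(1+a)e^aW_r(a,\tau)=\partial_a\big[ae^a(r*s_a)(\tau)\big].
\]
The bracket is positive and tends to $0$ as $a\to\infty$, by \eqref{eq:S1}. So $W_r$
has a negative minimum, and every minimizer has $a>0$ and $\tau>0$.

For each minimizer $(a,\tau)$, the functional
$\tilde v\mapsto-W_{r_0\tilde v}(a,\tau)$ is a subgradient of $P$ at $v$. The
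subgradient is unique. Hence two minimizers $(a,\tau)$ and $(a',\tau')$ satisfy
$w_a(\tau-y)=w_{a'}(\tau'-y)$ for $y\in(0,1)$. By analyticity this holds for all
$y<\min(\tau,\tau')$. By \eqref{eq:S1}, $w_a(t)\sim(a+\frac a{1+a})\ell(t)$ as
$t\to\infty$. Letting $y\to-\infty$ gives $a=a'$. Normalizing $r$ proves the claim.

The pairs $(ck,L)$ and $(k,cL)$ define the same equation, and (CM) is unaffected by
the factor $c>0$. We may therefore rescale $\LL$ so that $a^*\in I$, while still
$1/(1-\beta)<\gamma$.

\smallskip\noindent\emph{Step 2: the kernel.}
For $\eps\in[0,1]$ and large $N$, define
\[
\rho(t)=(1+\eps)\ell(N)\,r(t-N),\qquad
h(\sigma)=z^\beta-1+(z-1)\hat\rho(z),\qquad z=\sigma+1 .
\]
The function $(1+\sigma)^\beta-1$ is a complete Bernstein function. Its reciprocal is
thus the Laplace transform of a completely monotone function $\KK_0$ \cite{SSV}, namely
$\KK_0(t)=e^{-t}t^{\beta-1}E_{\beta,\beta}(t^\beta)$. It decreases to $1/\beta$ and is
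at most $C(1+t^{\beta-1})$.

Let $d=\KK_0*(e^{-t}\rho)'$. The function $(e^{-t}\rho)'$ is supported in $[N,N+1]$,
has integral zero, and tends to zero uniformly as $N\to\infty$. Since $\KK_0$ is
monotone, $\|d\|_1+\|d\|_\infty\to0$. For large $N$, the series
\[
\KK=\KK_0+\sum_{n\ge1}(-1)^n\KK_0*d^{*n}
\]
therefore defines a continuous function with $\|\KK-\KK_0\|_\infty<1/\beta$. So $\KK$
is a positive convolution kernel, and $\hat\KK=1/h$.

\smallskip\noindent\emph{Step 3: the signed density.}
Let $\bar\ell(t)=\int_0^\infty e^{-y}\ell(t+y)\,dy$. This is a decreasing probability
density with Laplace transform $(z^\beta-1)/(z-1)$. It satisfies
$\bar\ell(t)\le\min(\ell(t),M(0)t^{-\beta})$, and $\bar\ell\sim\ell$ at infinity. Put
$\rho_1=\rho-\rho'$ and
\[
p_a=s_a+\sum_{n\ge1}\frac{a^n}{n!}\,s_a*\rho_1^{*n},\qquad
m_t(a)=e^{a-t}\big((\bar\ell+\rho)*p_a\big)(t).
\]
Then $\hat p_a(z)=e^{-a(h(\sigma)+1)}$. Hence $p_a*p_{a'}=p_{a+a'}$ and
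\[
\int_0^\infty e^{-\sigma t}m_t(a)\,dt=\frac{h(\sigma)}\sigma\,e^{-ah(\sigma)} .
\]
For $t\le T$ only finitely many terms of the series contribute, and none does for
$t\le N$. The convolution of $M(0)t^{-\beta}$ with $s_a$ is $t^{-\beta}M(at^{-\beta})$.
Thus
\[
|m_t(a)|\le Ce^{2a}\Big(t^{-\beta}M(at^{-\beta})
+1_{\{t>N\}}\int_{aT^{-\beta}}^\infty M\Big),\qquad t\le T .
\]
So $m_t(a)\,da$ satisfies the integrability conditions of Lemma~\ref{lem:sub}, and
$\int e^{-\lambda a}m_t(a)\,da$ is continuous in $t>0$ for each $\lambda\ge0$. The
double Laplace transform of $m$ converges absolutely when $z^\beta>1+\|\rho_1\|_1$. It
equals $\sigma^{-1}(1+\lambda\hat\KK(\sigma))^{-1}$, which is also the Laplace transform
of $\Phi(\cdot,-\lambda)$, see the proof of \cite[Theorem~2.3]{BB}. Therefore
\begin{equation}\label{eq:rep}
\Phi(t,-\lambda)=\int_0^\infty e^{-\lambda a}m_t(a)\,da,\qquad t>0,\ \lambda\ge0 .
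\end{equation}

\smallskip\noindent\emph{Step 4: asymptotics.}
Using \eqref{eq:S2}, fix $a_1\ge1$ such that $I\subset(0,a_1)$ and
$\|(r-r')*s_a\|_\infty\le\frac18$ for $a\ge a_1$. We claim that, as $N\to\infty$,
uniformly in $t\ge N$ and $\eps\in[0,1]$,
\begin{align}
e^{t-a}m_t(a)&=(1+a)\ell(t)\big[1+(1+\eps)W_r(a,t-N)+o(1)\big],
&&0<a\le2a_1,\label{eq:A1}\\
p_a(t)&=a\ell(t)\big[1+(1+\eps)((r-r')*s_a)(t-N)+o(1)\big],
&&a_1\le a\le2a_1.\label{eq:A2}
\end{align}
We sort the terms by the number of factors $\rho$ or $\rho_1$ they contain.

\emph{At least two factors.} Let $\|f\|_*=\sup_{t>0}(1+t)^{1+\beta}|f(t)|$. Splitting
the convolution integral at $t/2$ gives
\[
\|f_1*f_2\|_*\le C\big(\|f_1\|_1\|f_2\|_*+\|f_1\|_*\|f_2\|_1\big).
\]
The same splitting shows that convolution with $\bar\ell$ and with $s_a$ is bounded for
$\|\cdot\|_*$, uniformly in $a\le2a_1$. The functions $\rho$ and $\rho_1$ are bounded in
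$\|\cdot\|_*$ and have $L^1$-norm $O(\ell(N))$. A convolution of $n\ge2$ of them
therefore has $\|\cdot\|_*$-norm at most $C^n\ell(N)^{n-1}$. All these terms together
are $o(\ell(t))$.

\emph{No factor.} By \eqref{eq:S1}, $s_a(t)=(a+o(1))\ell(t)$ uniformly in $a\le2a_1$.
These densities form a tight family. Splitting at $t/2$ again gives
$(\bar\ell*s_a)(t)=(1+a+o(1))\ell(t)$.

\emph{One factor.} In \eqref{eq:A1} these terms are $\rho*s_a+a\,\bar\ell*\rho_1*s_a$.
Their Laplace transform is
$\hat\rho(z)(1+a-az^\beta)e^{-az^\beta}=(1+a)\hat\rho(z)\hat w_a(z)$, so their sum is
\[
(1+a)(1+\eps)\ell(N)W_r(a,t-N).
\]
In \eqref{eq:A2} the only such term is $a(1+\eps)\ell(N)((r-r')*s_a)(t-N)$. By
\eqref{eq:S2}, both $W_r(a,\tau)$ and $((r-r')*s_a)(\tau)$ are
$O((1+\tau)^{-1-\beta})$ for $a\le2a_1$. Since
\[
\sup_{\tau\ge0}\,(1+\tau)^{-1-\beta}\Big(\frac{\ell(N)}{\ell(N+\tau)}-1\Big)\to0,
\]
we may replace $\ell(N)$ by $\ell(t)$ at the cost of $o(\ell(t))$. This proves the
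claim.

For large $N$, \eqref{eq:A2} gives $p_a\ge\frac12s_a$ for $a\in[a_1,2a_1]$ and $t\ge N$.
For $t\le N$ we have $p_a=s_a$. Every $a\ge a_1$ is a sum of at most $a$ numbers from
$[a_1,2a_1]$, so $p_a\ge2^{-a}s_a$ for all $a\ge a_1$. Recall that $\rho\ge0$ and that
$\bar\ell$ decreases. By \eqref{eq:S1} and $1/(1-\beta)<\gamma$, we obtain
\begin{equation}\label{eq:tail}
e^tm_t(a)\ge(\bar\ell*s_a)(t)\ge\bar\ell(t)\int_0^1s_a\ge c_0\,\ell(t)e^{-a^\gamma},
\qquad a\ge a_1,\ t\ge N,
\end{equation}
with $c_0>0$ independent of $\eps$ and $N$.

\smallskip\noindent\emph{Step 5: conclusion.}
As $a^*\in I$, there is $\delta\in(0,\frac14)$ with $W_r(a,\tau)\ge-1+4\delta$ for
$a\notin I$. Let $0<\eps\le\delta$, and take $N$ so large that the $o(1)$ in
\eqref{eq:A1} is at most $\eps/2$ in modulus. The bracket in \eqref{eq:A1} is then at
least $2\delta$ for $a\notin I$ and at least $-2\eps$ for $a\in I$. At a minimizer of
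$W_r$ it is at most $-\eps/2$. So for some $t$ the continuous function $m_t$ takes a
negative value, and (CM) fails by \eqref{eq:rep}.

For $t\le N$ we have $m_t\ge0$. For $t\ge N$, these bounds and \eqref{eq:tail} give
\[
\frac{e^tm_t(a)}{\ell(t)}\ge
\begin{cases}
\min(c_0,2\delta)\,e^{-a^\gamma},&a\notin I,\\
-2\eps(1+a_1)e^{a_1},&a\in I.
\end{cases}
\]
If $\eps$ is chosen small enough, and $N$ accordingly, then $m_t$ satisfies
\eqref{eq:mask} for every $t\ge N$. Hence $\nu_t^x=\int\mu^x_a\,m_t(a)\,da$ is
nonnegative for all $t$, $x$ and $L\in\LL$. It is a stochastic solution by
Lemma~\ref{lem:sub}. \qed

\begin{remark}
In Theorem~\ref{thm:conv}\,(i), one cannot replace (CM) by the classical condition
that $1/\hat\KK$ is a Bernstein function. Steps 2--4 apply to any $r\ge0$ of class
$C^1$ supported in $[0,1]$. Take $\eps=0$, and choose $r$ with $\max(r'-r)>1$ and
$\|r\|_\infty$ so small that $|W_r|\le\frac12$. For large $N$, \eqref{eq:A1} and
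\eqref{eq:tail} give $m_t\ge0$, so (CM) holds. But
$h(\sigma)=\int_0^\infty(1-e^{-\sigma t})e^{-t}(\ell+\rho_1)(t)\,dt$ is not a Bernstein
function, because $\ell+\rho_1$ changes sign.
\end{remark}

\section{The Harnack inequality for particular generators}\label{sec:examples}

The following criteria decide (H) in many cases.

\begin{proposition}\label{prop:criteria}
(i) If $\mu^x_a\le C\mu^x_{2a}$ for all $x$ and all $a\in(1,2)$, then $\{L\}$ satisfies
{\rm(H)}. If this holds for all $a>0$, then $\{cL:c>0\}$ satisfies {\rm(H)}.

\noindent (ii) Suppose that there are $L_n\in\LL$, points $x_n$ and real Borel functions
$\tau_n$ with the following property. For every $a>0$, the image under $\tau_n$ of the
measure $\mu_a^{x_n}$ belonging to $L_n$ converges weakly to $\delta_a$. Then $\LL$
violates {\rm(H)}.

\noindent (iii) If $(T_a)_{a\ge0}$ is not a bounded analytic semigroup on $C_\infty(Q)$,
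then $\{cL:c>0\}$ violates {\rm(H)}.
\end{proposition}

\begin{proof}
For (i), take $I=(1,2)$. For (ii) and (iii), suppose that (H) holds, and fix a nonzero
$\zeta\in C_c(I)$ with $0\le\zeta\le1$. In case (ii), integrate $\zeta\circ\tau_n$
against both sides of (H). The limit $n\to\infty$ gives $\int\zeta\le0$, a
contradiction.

In case (iii), by \cite[Theorem~II.4.6]{EN} there are $r_n>0$ and real $\xi_n\neq0$ with
$|\xi_n|\,\|(r_n+i\xi_n-L)^{-1}\|\to\infty$. The resolvent has norm at most $1/r_n$, so
$r_n=o(|\xi_n|)$. After complex conjugation we may assume $\xi_n>0$. We obtain
$\varphi_n\in\Dom(L)$ and points $x_n$ with
\[
\|\varphi_n\|_\infty=\varphi_n(x_n)=1,\qquad
\|L\varphi_n-i\xi_n\varphi_n\|_\infty=o(\xi_n).
\]
It follows that $T_{a/\xi_n}\varphi_n(x_n)\to e^{ia}$. Since $|\varphi_n|\le1$, the image
of $\mu^{x_n}_{a/\xi_n}$ under $\varphi_n$ converges weakly to $\delta_{e^{ia}}$. Let
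$S>\sup I$. Choose a continuous $\tilde\zeta\colon\mathbb C\to[0,1]$ with
$\tilde\zeta(e^{2\pi ia/S})=\zeta(a)$ for $a\in[0,S]$. Apply (H) for the generator
$2\pi(S\xi_n)^{-1}L$ to the function $\tilde\zeta\circ\varphi_n$. In the limit,
$\int\zeta\le C_H\int_S^\infty e^{-a^\gamma}da$, which is false for large $S$.
\end{proof}

\begin{corollary}\label{cor:levy}
Let $L$ generate a L\'evy process $Y$ in $\R^d$.

\noindent (i) If $\E Y_1$ exists and is nonzero, then $\{cL:c>0\}$ violates {\rm(H)}.

\noindent (ii) If the Gaussian part of $Y$ is nondegenerate, then $\{L\}$ satisfies
{\rm(H)}. If moreover $\E|Y_1|^2<\infty$, then $\{cL:c>0\}$ satisfies {\rm(H)} if and
only if $\E Y_1=0$.

\noindent (iii) If $L=-(-\Delta)^{\alpha/2}$ with $\alpha\in(0,2]$, then $\{cL:c>0\}$
satisfies {\rm(H)}.
\end{corollary}

\begin{proof}
(i) Let $v=\E Y_1$. By the law of large numbers, Proposition~\ref{prop:criteria}\,(ii)
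applies with $L_n=nL$, $x_n=0$ and $\tau_n(y)=v\cdot y/(n|v|^2)$.

(ii) After a linear change of coordinates, $Y$ is the sum of a standard Brownian motion
and an independent L\'evy process $Z$. The Gaussian densities satisfy
$g_{2a}(x-y)\ge2^{-d/2}e^{-|y|^2/(2a)}g_a(x)$. Therefore
\[
\mu^x_{2a}\ge2^{-d/2}\,\E\big[e^{-|Z_a|^2/(2a)}\big]\,\mu^x_a .
\]
The expectation is bounded away from zero for $a\in[1,2]$. If $Z$ is centred with finite
variance, it is at least $e^{-\E|Z_1|^2/2}$ for all $a$, by Jensen's inequality. Now use
Proposition~\ref{prop:criteria}\,(i) and part (i).

(iii) The densities are radially nonincreasing. By scaling,
$\mu^x_a\le2^{d/\alpha}\mu^x_{2a}$.
\end{proof}

For the Laplacian in dimension $d\ge2$, power kernels of order between $1$ and $2$ have no
stochastic solution \cite{Kem}. By Corollary~\ref{cor:levy}\,(iii), there are nevertheless
positive convolution kernels and positive homogeneous kernels, in every dimension, which
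violate (CM) and have one.

\begin{example}
(i) Let $L=\frac12\nabla\cdot\Sigma\nabla+v\cdot\nabla$ with constant coefficients. If
$v\in\operatorname{ran}\Sigma$, then Corollary~\ref{cor:levy}\,(ii) applies on that
subspace. Otherwise some linear functional of $Y_a$ equals $a$. Hence $\{L\}$ violates (H)
if and only if $v\notin\operatorname{ran}\Sigma$. The family $\{cL:c>0\}$ violates (H) if
and only if $v\ne0$.

(ii) The Ornstein--Uhlenbeck operator $L=\partial_x^2-x\partial_x$ is non-deterministic.
The family $\{L\}$ violates (H): use Proposition~\ref{prop:criteria}\,(ii) with $x_n=n$ and
$\tau_n(y)=\log(n/|y|)$. So does the family of the Laplacians on $\R^n$, $n\in\mathbb N$,
with $x_n=0$ and $\tau_n(y)=|y|^2/(2n)$. These two cases correspond to the theorems of
Sarmanov--Bratoeva \cite{SB} and Schoenberg \cite{Sch}.
\end{example}

\begin{example}
Improbable events alone can destroy (H). Let $Y$ be the L\'evy process in $\R^2$ with
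$\psi(p)=(-ip_1)^{1/2}+p_2^2$. As a function of $a$, its density at a point $y$ with
$y_1>0$ is proportional to
\[
\sqrt a\,\exp\Big(-\frac{a^2}{4y_1}-\frac{y_2^2}{4a}\Big).
\]
Given $a_0\in I$, take $y_1=1/n$ and $y_2^2=2na_0^3$. The exponent becomes
$-\frac n4(a^2+2a_0^3/a)$, with a unique maximum at $a_0$. Inequality (H) would hold
pointwise for the densities, and Laplace's method contradicts it as $n\to\infty$. So
$\{L\}$ violates (H), although its semigroup is bounded analytic.

The same argument applies to $\{c(\Delta-1):c>0\}$. At $|y|=2ca_0$ the density is
proportional to $a^{-d/2}e^{-c(a+a_0^2/a)}$, and we let $c\to\infty$. For nonnegative
homogeneous kernels, the hypothesis (CM) in the Feynman--Kac formulae of \cite{BBB} is thus
necessary already for the Laplacian with a constant negative potential.
\end{example}

\begin{example}
Consider the Saigo--Maeda kernel of \cite[Theorem~4.1]{BB} with parameters $a,b>0$,
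$\mu>-1$ and $\nu\ge a$. Put $\lambda_1=b/a$, $\lambda_2=\nu/a+\mu$ and
$\lambda_3=1+(\nu-a)/b\ge1$. By that theorem,
$\Phi(t,z)=\Gamma(\lambda_2)E^{\lambda_3}_{\lambda_1,\lambda_2}(zt^b)$, and hence
\[
\int_0^1k(1,s)s^{bn}\,ds
=\frac{\Gamma(\lambda_1n+\lambda_2)}{\Gamma(\lambda_1n+\lambda_1+\lambda_2)}
\Big(1+\frac{\lambda_3-1}{n+1}\Big).
\]
This is a product of two Hausdorff moment sequences, so $k\ge0$ a.e. By
\cite[Corollary~1]{CPR}, the function $E^{\lambda_3}_{\lambda_1,\lambda_2}(-\cdot)$ with
positive parameters is completely monotone if and only if $\lambda_1\le1$ and
$\lambda_2\ge\lambda_1\lambda_3$. Let $L$ be any generator for which $\{cL:c>0\}$ violates
(H), for instance a L\'evy generator with nonzero mean. By Theorem~\ref{thm:hom}, a
stochastic solution exists if and only if $b\le a$ and $\mu\ge b/a-1$. For these operators
and $\nu\ge a$, the parameter range of \cite[Corollary~4.1]{BB} is therefore optimal.
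\end{example}

\end{document}
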